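\documentclass[reqno,oneside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\at}{\operatorname{at}}
\newcommand{\bw}{\overline w}
\newcommand{\by}{\overline y}

\begin{document}
\title{The final size of the cycle-free hypergraph process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1\le \ell<k$ and $r\ge 3$, consider the random greedy process that builds a maximal $k$-uniform hypergraph on $n$ vertices without an $\ell$-cycle of length~$r$. We show that it typically ends with $\Theta(n^{r\ell/(r-1)}(\log n)^{1/(r-1)})$ edges (this confirms a conjecture of K\"uhn, Osthus and Taylor). More generally we treat expansions of strictly balanced hypergraphs, and find that the power of $n$ undergoes a phase transition. For example, forbidding the $3$-uniform expansion of $K_4$ gives $n^{9/5+o(1)}$ edges, whereas the usual heuristic predicts~$n^{8/5+o(1)}$.
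\end{abstract}

\section{Introduction}
Given a $k$-uniform hypergraph (or $k$-graph) $F$, the \emph{$F$-free process} runs through the $k$-subsets of $[n]$ in random order, and keeps each one that does not complete a copy of~$F$. The problem of estimating the final number of edges $M_F=M_F(n)$ goes back to Erd\H{o}s, Suen and Winkler~\cite{ESW} in~1995. Most work concerns \emph{strictly balanced} $F$, meaning that $v_F>k$ and $(e_J-1)/(v_J-k)<(e_F-1)/(v_F-k)$ for all $J\subsetneq F$ with $v_J>k$. Here the natural prediction is that, with high probability (whp),
\begin{equation}\label{eq:pred}
M_F=\Theta\bigl(n^{k-(v_F-k)/(e_F-1)}(\log n)^{1/(e_F-1)}\bigr).
\end{equation}
For graphs, Osthus and Taraz~\cite{OT} proved \eqref{eq:pred} up to logarithmic factors in~2001. After Bohman~\cite{B} settled the triangle, Bohman and Keevash~\cite{BK} proved the lower bound in general and conjectured the upper bound. Their conjecture was verified for $K_4$ and for cycles in~\cite{W1,Wo,W2,P}, and very recently for all strictly balanced graphs in~\cite{MaxDeg}. For triangles the leading constant was found in~\cite{BK2,FGM}.

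For $k\ge3$, Bennett and Bohman~\cite{BB} obtained the lower bound in~\eqref{eq:pred} when $F$ has no vertex of degree one. K\"uhn, Osthus and Taylor~\cite{KOT} obtained the upper bound up to logarithmic factors when two edges of $F$ share $k-1$ vertices (see also~\cite{BMP} for one particular family). As a test case beyond these assumptions they proposed the \emph{$\ell$-cycle} $C_{\ell,r}$ of length~$r$. It has $r(k-\ell)$ cyclically ordered vertices, and its edges are the intervals of length $k$ that start at the multiples of $k-\ell$. They conjectured that \eqref{eq:pred} holds for all of these cycles. The above results give the lower bound for $\ell\ge k/2$, and the correct power of $n$ for $\ell=k-1$.

In this paper we prove their conjecture. Two difficulties appear that are absent for graphs. First, for $\ell\le k-2$ we cannot simply ignore how the process behaves after its early phase, as in~\cite{OT,KOT,W1}: we must rule out that the late edges concentrate on few small vertex sets. Second, for $\ell<k/2$ a single step blocks almost all $k$-sets through some $2\ell$-set at once, while a $2\ell$-set that lies in an edge is essentially never blocked. We shall see that for other strictly balanced~$F$ this second effect makes~\eqref{eq:pred} false.

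\subsection{Main results}
Our first result confirms Conjecture~1.2 of K\"uhn, Osthus and Taylor~\cite{KOT}.

\begin{theorem}[Final size for cycles]\label{thm:cycle}
Let $1\le\ell<k$ and $r\ge3$ satisfy $r(k-\ell)>k$, and let $F=C_{\ell,r}$. Then whp
\[
M_F=\Theta\bigl(n^{r\ell/(r-1)}(\log n)^{1/(r-1)}\bigr).
\]
\end{theorem}
\noindent
The assumptions on $r$ only exclude degenerate cycles with at most two distinct edges.

Our second result is more general. The $k$-uniform \emph{expansion} of an $a$-graph $H$ is obtained by adding $k-a$ new vertices to each edge, different ones for different edges. Throughout the paper $k\ge a\ge2$, the $a$-graph $H$ is strictly balanced with $r\ge3$ edges and minimum degree at least two, $F$ is its $k$-uniform expansion, and
\[
\alpha:=\frac{v_H-a}{r-1},\qquad K:=\binom ka .
\]
As we check in Section~\ref{sec:setup}, $F$ is strictly balanced. The power of $n$ in~\eqref{eq:pred} equals $a-\alpha$.

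\begin{theorem}[Final size for sparse expansions]\label{thm:sparse}
Suppose that $k=a$, or that $k-a<(K-1)\alpha$, or that $k=3$ and $H=K_3$. Then whp
\[
M_F=\Theta\bigl(n^{a-\alpha}(\log n)^{1/(r-1)}\bigr).
\]
\end{theorem}
\noindent
For $k=2$ this is known by~\cite{BK,MaxDeg}. Our third result shows that a density assumption is needed.

\begin{theorem}[Final size for dense expansions]\label{thm:dense}
If $k-a\ge (K-1)\alpha$, then whp $M_F=n^{k-K\alpha+o(1)}$.
\end{theorem}

\begin{remark}
If $k-a>(K-1)\alpha$, then $k-K\alpha>a-\alpha$, so \eqref{eq:pred} fails by a power of~$n$. For $k=3$ and $H=K_4$ the two exponents are $9/5$ and $8/5$. We do not determine the leading constant in Theorem~\ref{thm:sparse}, or the $n^{o(1)}$ factor in Theorem~\ref{thm:dense}.
\end{remark}

\noindent
The two exponents reflect two mechanisms. Once there are about $n^{a-\alpha}$ edges, typical $a$-sets start to be blocked, and after a further factor of $(\log n)^{1/(r-1)}$ the supply of typical $k$-sets runs out. On the other hand, the $a$-sets that lie in an edge form an $a$-graph of density about $n^{-\alpha}$. It has about $n^{k-K\alpha}$ cliques on $k$ vertices, and most of these can be added at any time. Our results say that the larger contribution determines~$M_F$.

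\subsection{Some comments}
Our core argument adapts the approach of \v{S}ileikis and Warnke~\cite{SW} to the upper tail of star counts. They delete disjoint large stars until the degrees are bounded, apply a Chernoff-type inequality to what remains, and use that each deleted piece gains an extra logarithm in the exponent. We need the same logarithm for a \emph{lower} tail in a dependent process. One atypical edge may destroy about $\log n$ of the $\mu$ structures that we are looking for, so we can only afford to delete $c\mu/\log n$ edges. The extra logarithm turns this budget into a failure probability of $e^{-\Omega(\mu)}$, which is just enough for a union bound.

Several other ingredients come from earlier work. Our weighted form of the deletion step is that of R\"odl and Ruci\'nski~\cite{RR,JR}, which Warnke~\cite{W1} brought to the $K_4$-free process. Bounding final degrees by finding early copies of a part of $F$ is the strategy of~\cite{OT,KOT}. To show that the late edges are well spread we follow the process almost to its end. For this we use the extension variables of~\cite{B,BK}, moment bounds as in~\cite{JOR}, and self-correction along long chains of extensions as in~\cite{BFL,BK2,FGM}. We only need upper bounds on the number of chains: these give a spectral estimate, which we then use in a high moment norm.

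\subsection{Organization}
Section~\ref{sec:upper} contains the core argument and the upper bounds, assuming a technical result on the evolution of the process. That result is proved in Section~\ref{sec:track}. The lower bounds are deduced in Appendix~\ref{sec:lower}.

\section{Upper bounds on the final size}\label{sec:upper}
In this section we show that the early hypergraph contains a member of any given well-spread family with overwhelming probability. We then apply this to families whose members would complete a copy of~$F$ if some final degree were too large. Throughout, $n$ is large and $\eta>0$ is a sufficiently small constant (in terms of~$F$). Implicit constants may depend on $F$ and~$\eta$.

\subsection{Setup and a technical result}\label{sec:setup}
We call $a$-sets \emph{atoms}. The \emph{core} of an edge in a copy of $F$ is the atom formed by its vertices of degree at least two. Let $j_0\in\{1,\dots,a-1\}$ be the largest size of an intersection of two edges of~$F$. Set $v:=v_F$ and $p:=n^{a-k-\alpha}$, so that $n^{v-k}p^{r-1}=1$. Any $j$ edges of $F$ with $2\le j<r$ span more than $a+(j-1)\alpha+j(k-a)$ vertices. Hence $F$ is strictly balanced, and there is $0<\eta_0\le\min\{1,\alpha\}$ such that
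\begin{equation}\label{eq:bal}
n^{v-v_J}p^{r-e_J}\le n^{-\eta_0}\qquad\text{for all $J\subsetneq F$ with $e_J\ge1$ and $v_J>k$.}
\end{equation}
In particular $n^{k-j_0}p\ge n^{\eta_0}$. With $c_F:=r\,k!/\aut(F)$, define
\[
Q(t):=e^{-c_Ft^{r-1}},\qquad q:=Q^{1/K},\qquad \tau:=p/Q,\qquad \kappa:=\tau'/\tau=(r-1)c_Ft^{r-2}.
\]
Give each $k$-set an independent Poisson clock of intensity $\tau(t)$, and consider the $k$-sets in the order of their first rings. Let $G_t$ be the hypergraph at time~$t$, so that $M_F=|G_\infty|$. A $k$-set is \emph{present} if it is in $G_t$, and \emph{open} if it is not present and can still be added. Let $O_t$ be the set of open $k$-sets; each is added at rate~$\tau$. For open $e$, let $C(e)$ be the set of open $g\ne e$ such that $G_t+e+g$ contains a copy of~$F$. An atom is \emph{covered} if it lies in a present edge.

Set $\beta:=\min\{\alpha,(\alpha+k-a)/K\}$ and $\theta:=n^{-\eta/10}$. Define $T=\Theta((\log n)^{1/(r-1)})$ by $q(T)=n^{\eta-\beta}$. The sequence $\Delta(b):=a-b-\alpha+\beta\binom ba$ is convex, and $\Delta(a),\Delta(k)\le0$. For $t\le T$ we thus have
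\begin{equation}\label{eq:partial}
n^{k-b}\,\tau\, q^{K-\binom ba}=n^{k-b}p\,q^{-\binom ba}\le n^{\Delta(b)-\eta}\le n^{-\eta}\qquad\text{for all $a\le b\le k$.}
\end{equation}
In particular $\tau\le n^{-\eta}$.

Given a measurable function $\psi(t,G,g)$, let $\Sigma_t(\psi)$ be the sum of $\psi(u,G_{u-},g)$ over all times $u\le t$ at which an edge $g$ is added. Set $I_t(\psi):=\int_0^t\tau(u)\sum_{g\in O_u}\psi(u,G_u,g)\,du$. We use the following standard Chernoff-type bound.

\begin{lemma}\label{lem:chernoff}
If $|\psi|\le B$, then for all $\zeta\in(0,1]$ and $z>0$ we have
\[
\Pr\bigl(|\Sigma_t(\psi)-I_t(\psi)|>\zeta I_t(|\psi|)+z\text{ for some }t\le T\bigr)\le 2e^{-\zeta z/B}.
\]
\end{lemma}
\begin{proof}
For $\lambda=\pm\zeta/B$, the process $\exp(\lambda\Sigma_t(\psi)-I_t(e^{\lambda\psi}-1))$ is a martingale. Apply the maximal inequality, using $e^x-1\le x+\zeta|x|$ for $|x|\le\zeta$.
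\end{proof}
\noindent
If $|\psi|\le B$ only holds along the trajectories in some event, we apply Lemma~\ref{lem:chernoff} to $\psi\mathbf 1_{\{|\psi|\le B\}}$, which gives the same bound on that event.

For a $k$-set $f$, let $\psi_f(t,G,g)$ be $\tau$ times the number of copies of $F$ that consist of $g$, one further open edge, and $r-2$ present edges including~$f$. Thus $\Sigma_T(\psi_f)$ measures how much blocking $f$ takes part in.

\begin{theorem}[Evolution of the process: technical result]\label{thm:track}
There is a constant $C_1$ such that whp the following event $\cE$ holds.
\begin{itemize}
\item[(P1)] $\int_0^T\max_{e\in O_t}(\tau|C(e)|-\kappa)_+\,dt\le\theta^{3/4}$.
\item[(P2)] $\Sigma_T(\psi_f)\le C_1T^{r-2}$ for every $k$-set $f$.
\item[(P3)] For $0\le b\le k$, every $b$-set lies in at most $n^{\eta}\max_{b\le i\le k}n^{k-i}q(T)^{K-\binom ia}$ members of $G_T\cup O_T$.
\item[(P4)] If $k-a<(K-1)\alpha$, then every atom lies in at most $C_1$ members of $G_T\cup O_T$.
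\end{itemize}
\end{theorem}

\subsection{Core argument for Theorem~\ref{thm:sparse}}\label{sec:core}
In this subsection we identify hypergraphs with their edge sets, and $E$ always denotes a copy of $F$ in the complete $k$-graph on~$[n]$. Let $1\le s\le r-2$. We call a family $\cF$ of $k$-graphs with $s$ edges \emph{spread} if
\begin{itemize}
\item[(S1)] for $1\le j<s$, any $j$ edges lie in at most $n^{-\eta}p^{j-s}$ members of $\cF$, and
\item[(S2)] every $k$-set $g$ lies in at most $n^{v-k-\eta}$ copies $E$ such that $E-g$ contains a member of~$\cF$.
\end{itemize}
Define $\delta$ by $n^{(4r+1)\delta}=\theta^{-1/2}$, and $T_0\le T$ by $Q(T_0)=n^{-\delta}$.

\begin{theorem}[Janson-type bound]\label{thm:hit}
There is $c=c(F,\eta)>0$ such that every spread family $\cF$ with $\mu:=|\cF|(T_0p)^s\ge1$ satisfies
\[
\Pr(\text{$\cE$ holds and $G_{T_0}$ contains no member of $\cF$})\le 2re^{-c\mu}.
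\]
\end{theorem}

Let $\Gamma\supseteq G_{T_0}$ consist of the $k$-sets whose clock rings by time~$T_0$. This is a binomial random $k$-graph with edge probability at most $\pi:=pn^{2\delta}$. We first show that deleting few edges of $\Gamma$ makes all relevant degrees small. These degrees are described by the following multisets $\cA$, with scales $\lambda_\cA$, where $M$ ranges over $\cF$ and $g$ is any $k$-set:
\begin{align*}
\cA_0&:=\cF, &\lambda_{\cA_0}&:=\mu,\\
\cA_1(g)&:=\{M-g:\ g\in M\}, &\lambda_{\cA_1(g)}&:=n^{-\eta},\\
\cA_2(g)&:=\{(E-g)\cup M:\ g\in E\setminus M,\ E\cap M\ne\varnothing\}, &\lambda_{\cA_2(g)}&:=n^{-\eta},\\
\cA_3&:=\{E\cup M:\ |E\cap M|\ge2\}, &\lambda_{\cA_3}&:=n^{-\eta}\mu.
\end{align*}

\begin{lemma}\label{lem:norm}
For each of these $\cA$ and every $k$-graph $B$ we have $\sum_{A\in\cA:\,A\supsetneq B}p^{|A\setminus B|}=O(\lambda_\cA)$.
\end{lemma}
\begin{proof}
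We may assume $|B|\le 2r$. For every $B'$ of bounded size, \eqref{eq:bal} and (S1) give
\begin{equation}\label{eq:sums}
\sum_{E\cap B'\ne\varnothing}p^{|E\setminus B'|}=O(1),\qquad
\sum_{\substack{|E\cap B'|\ge2\\E\not\subseteq B'}}p^{|E\setminus B'|}=O(n^{-\eta}),\qquad
\sum_{\substack{M\cap B'\ne\varnothing\\M\not\subseteq B'}}p^{|M\setminus B'|}=O(n^{-\eta}).
\end{equation}
Hence also $\sum_Mp^{|M\setminus B'|}=O(\mu)$. This settles $\cA_0$ and $\cA_1(g)$.

Consider $\cA_2(g)$. For the terms with $M\not\subseteq E\cup B$ we sum over $M$ and then over~$E$. In the other terms $E\not\subseteq B+g$, and $E$ determines $M$ up to $O(1)$ choices. If $E$ meets $B$, we use the second sum with $B'=B+g$. If $M$ meets $B$ but $E$ does not, then $M\not\subseteq B$, and we sum over $E$ and then over~$M$. If neither meets $B$, then $M\subseteq E-g$, and (S2) applies.

Consider $\cA_3$. For the terms with $E\not\subseteq M\cup B$ we sum over $E$ and then over~$M$. In the other terms $M\not\subseteq B$ and $|E\cap B|\ge r-s\ge2$. If $M$ meets $B$, we use the third sum, since $M$ determines $E$ up to $O(1)$ choices. Otherwise $E\not\subseteq B$, and we sum over $M$ and then over~$E$.
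\end{proof}

Set $m_0:=\lceil(k+2)/\delta\rceil$ and $L_0:=2^{rm_0}$. We call a $k$-graph $\Gamma'$ \emph{tame} if every $k$-set $g$ lies in at most $L_0$ members $M\in\cF$ with $M-g\subseteq\Gamma'$, and each of the above $\cA$ satisfies
\[
W_\cA(\Gamma'):=\sum_{A\in\cA}\ \sum_{A'\subsetneq A,\ A'\subseteq\Gamma'}\pi^{|A\setminus A'|}\le\theta^{-1/2}\lambda_\cA .
\]
The point of the next lemma is that every deleted star gains a factor of~$n$.

\begin{lemma}[Sparsification]\label{lem:delete}
For every integer $N\ge1$, with probability at least $1-n^{-N}$ there is a set $S$ of at most $2rm_0(N-1)$ edges such that $\Gamma\setminus S$ is tame.
\end{lemma}
\begin{proof}
We use two kinds of weighted stars with $m_0$ arms. A star of $\cA$ is a sequence of $m_0$ pairs $(A_i,A_i')$ with $A_i'\subsetneq A_i\in\cA$. Its support is $\bigcup_iA_i'$, and its weight is $\prod_i(\pi^{|A_i\setminus A_i'|}\theta^{1/2}/\lambda_\cA)$. A star at $g$ is a sequence of $m_0$ members of $\cA_1(g)$, none contained in the union of the earlier ones. Its support is their union, and its weight is one. Supports have at most $2rm_0$ edges. Let $\Phi(\Gamma')$ be the total weight of all stars supported in~$\Gamma'$. If $\Gamma'$ is not tame, then $\Phi(\Gamma')\ge1$ (for the first condition, choose the arms greedily).

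We estimate $\E\Phi(\Gamma)$ one arm at a time. If the earlier arms of a star of $\cA$ have support $B$, then by Lemma~\ref{lem:norm} the next arm contributes a factor of at most
\[
\frac{\theta^{1/2}}{\lambda_\cA}\sum_{A\in\cA}\sum_{A'\subsetneq A}\pi^{|A\setminus(A'\cap B)|}
\le\frac{4^r\theta^{1/2}}{\lambda_\cA}\sum_{B'\subseteq B}\ \sum_{A\supsetneq B'}\pi^{|A\setminus B'|}
=O(\theta^{1/2}n^{4r\delta})=O(n^{-\delta}).
\]
For a star at $g$ the factor is $O(n^{2r\delta-\eta})=O(n^{-\delta})$ by~\eqref{eq:sums}. Hence $\E\Phi(\Gamma)=O(n^{k-\delta m_0})\le1/n$.

Suppose that no suitable $S$ exists. Then after deleting the supports of any $N-1$ or fewer stars, the remaining stars still have total weight at least one. So the sequences of $N$ stars with pairwise disjoint supports in $\Gamma$ have total product weight at least one. By independence the expectation of this total is at most $(\E\Phi(\Gamma))^N\le n^{-N}$.
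\end{proof}

We now apply Lemma~\ref{lem:chernoff} to the tame part, and pay for the deleted edges using~(P2).

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
Apply Lemma~\ref{lem:delete} with $N:=\lceil c\mu/\log n\rceil$. It fails with probability at most $e^{-c\mu}$, and there are at most $e^{2krm_0c\mu}$ sets $S$ with $|S|\le2rm_0c\mu/\log n$. For small $c$ it therefore suffices to show, for each fixed such $S$, that
\begin{equation}\label{eq:fixedS}
\Pr(\text{$\cE$ holds, $\Gamma\setminus S$ is tame, and $G_{T_0}$ contains no member of $\cF$})\le 2se^{-\mu}+e^{-\mu/(2L_0)}.
\end{equation}
Below we assume that $\cE$ holds, that $\Gamma\setminus S$ is tame, and that $t\le T_0$.

Let $\cX_j$ consist of the members of $\cF$ that avoid $S$ and have $j$ open and $s-j$ present edges. Set $\hat\tau:=T_0\tau\le\pi$ and $Z_j:=\hat\tau^j|\cX_j|$, where $Z_{s+1}=0$. The bound on $W_{\cA_0}$ gives $Z_j\le\theta^{-1/2}\mu$ for $j\ge1$. For open $g$, let $C^*(g)$ consist of those $e\in C(g)$ for which $(G_t\setminus S)+e+g$ contains a copy of~$F$. For $j\ge1$ define
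\[
\chi_j(g):=|\{M\in\cX_{j+1}:\ g\in M,\ M\cap C^*(g)=\varnothing\}|-|\{M\in\cX_j:\ M\cap(C^*(g)+g)\ne\varnothing\}|.
\]
When $g$ is added, $|\cX_j|$ changes by $\chi_j(g)$ minus an exceptional loss. Each member in this loss contains an edge of $C(g)\setminus C^*(g)$, and has exactly $j$ edges outside the new hypergraph. By tameness the exceptional loss in $Z_j$ is at most $L_0\hat\tau|C(g)\setminus C^*(g)|\le L_0T_0\sum_{f\in S}\psi_f$. By (P2) these losses add up to $O(|S|\log n)=O(c\mu)$.

The bounds on $W_{\cA_1(g)}$ and $W_{\cA_2(g)}$, together with $\pi L_0\le\theta^9$, give $\hat\tau^j|\chi_j(g)|\le3\theta^9$. The bound on $W_{\cA_3}$ shows that at most $\theta^9\mu\pi^{-j-1}$ members of $\cX_{j+1}$ contain edges $g,e$ with $e\in C^*(g)$. Writing $h:=\tau(1+\max_e|C(e)|)$, we infer
\[
\tau\sum_{g\in O_t}\hat\tau^j\chi_j(g)\ge\frac{j+1}{T_0}Z_{j+1}-jhZ_j-s\theta^9\mu,
\qquad
\tau\sum_{g\in O_t}\hat\tau^j|\chi_j(g)|\le\frac{j+1}{T_0}Z_{j+1}+jhZ_j .
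\]
By (P1) we have $I_{T_0}(\hat\tau^j|\chi_j|)=O(\theta^{-1/2}\mu\log n)$ and $\int_0^{T_0}(h-\kappa)_+Z_j=o(\mu)$. Between jumps $Z_j'=j\kappa Z_j$. So Lemma~\ref{lem:chernoff} with $\zeta=\theta$ and $z=\theta\mu$ shows that, outside an event of probability $2se^{-\mu}$,
\[
Z_j(t)\ge Z_j(0)+\frac{j+1}{T_0}\int_0^tZ_{j+1}(u)\,du-o(\mu)-O(c\mu)\qquad\text{for all $1\le j\le s$ and $t\le T_0$.}
\]
Each edge lies in at most $p^{1-s}$ members of $\cF$, so $Z_s(0)\ge\mu-|S|$. For small $c$, downward induction on $j$ gives $Z_1(t)\ge s(t/T_0)^{s-1}\mu-\mu/2$. Edges that complete a member of $\cF$ are added at rate at least $\tau|\cX_1|/L_0=Z_1/(T_0L_0)$, and this integrates to at least $\mu/(2L_0)$. The probability that the integrated rate reaches this value while no such edge is added is at most $e^{-\mu/(2L_0)}$. This proves~\eqref{eq:fixedS}.
\end{proof}

\subsection{Deduction of the upper bounds}
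\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sparse}]
In all three cases $k-a\le(K-1)\alpha$, so $Q(T)=pn^{K\eta}$. Since $G_\infty\subseteq G_T\cup O_T$, on $\cE$ it follows from (P3) and \eqref{eq:partial} that every $b$-set lies in at most $n^{2K\eta}\max\{1,n^{k-b}p\}$ edges of~$G_\infty$. We shall show that whp every $j_0$-set lies in fewer than $u:=\lceil Cn^{k-j_0}T_0p\rceil$ atoms covered by $G_\infty$, where $C$ is a large constant.

Fix a $j_0$-set $R$, a set $U$ of $u$ atoms containing $R$, and $k$-sets $e_x\supseteq x$ for $x\in U$, such that
\begin{equation}\label{eq:U}
\text{every $b$-set lies in $e_x$ for at most $Kn^{2K\eta}\max\{1,n^{k-b}p\}$ atoms $x\in U$.}
\end{equation}
There are at most $n^{3ku}$ such choices. If our claim fails and $\cE$ holds, then for one of them all $e_x$ lie in~$G_\infty$.

Let $A$ be an intersection of two edges of $F$ with $|A|=j_0$, and let $f_1,\dots,f_d$ be all edges containing~$A$. Then $d\ge2$, and the sets $f_i\setminus A$ are disjoint. Let $F^*$ consist of the other $s:=r-d$ edges. Every core vertex of $f_i$ outside $A$ lies in an edge of $F^*$, so $s\ge1$. Let $\cF$ be the family of all $\phi(F^*)$, where $\phi:V(F)\to[n]$ is an injection with $\phi(A)=R$ that maps the core of each $f_i$ to some $x\in U$, and $f_i$ to the corresponding~$e_x$. If all $e_x$ lie in $G_\infty$, then $G_{T_0}$ contains no member of~$\cF$.

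Each member of $\cF$ arises from $O(1)$ injections. By \eqref{eq:U} and $n^{k-j_0}p\ge n^{\eta_0}$, almost all $d$-tuples from $U$ have disjoint sets $e_x\setminus R$. With implicit constants independent of $C$, we thus have
\[
\mu=\Omega\bigl(u^dn^{v-k-(d-1)(k-j_0)}(T_0p)^{r-d}\bigr)=\Omega\bigl(C^{d-1}uT_0^{r-1}\bigr)=\Omega(Cu\log n).
\]

To check (S1), fix $J\subsetneq F^*$ with $j\ge1$ edges and the restriction of $\phi$ to $Y:=V(J)\cup A$. There are $O(n^{2K\eta}\max\{1,n^{|f_i\setminus Y|}p\})$ choices for $\phi$ on~$f_i$. Let $J'$ arise from $J$ by adding the vertices of $A$ and those $f_i$ for which this maximum equals one. Then there are $O(n^{2rK\eta}n^{v-v_{J'}}p^{r-e_{J'}}p^{j-s})$ choices for~$\phi$. The edges of $J$ do not contain $A$, so $v_{J'}>k$, and (S1) follows from~\eqref{eq:bal}.

To check (S2), we count copies $E\ni g$ with $\phi(F^*)\subseteq E-g$. First suppose that $\phi$ maps the cores of all $f_i$ into $R\cup g$. Then $\phi$ is determined on $\bigcup_if_i$ up to $O(1)$ choices. By \eqref{eq:bal} there are $O(n^{-\eta_0}p^{-s})$ such $\phi$, each giving $O(p^{s+1-r})$ copies~$E$. Otherwise some core is mapped to an atom $x\in U$ with $b\ge1$ vertices outside $R\cup g$, and these vertices lie in~$E$. By \eqref{eq:U} there are $O(n^{2K\eta}\max\{1,n^{b-\alpha}\})$ such $x$, each giving $O(n^{v-k-b})$ copies~$E$. In both cases the total is $O(n^{v-k-\eta_0+2K\eta})$, as required.

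For large $C$, Theorems~\ref{thm:track} and~\ref{thm:hit} and a union bound now prove the claim. Hence whp $G_\infty$ covers $O(n^kpT_0)=O(n^{a-\alpha}(\log n)^{1/(r-1)})$ atoms. This is the desired bound if $k=a$, and by (P4) also if $k-a<(K-1)\alpha$.

For $k=3$ and $H=K_3$ we use a standard argument (see~\cite{KMV}) to show that an $F$-free $3$-graph has at most three times as many edges as covered pairs. As long as some covered pair lies in at most three edges, delete these edges. If an edge survived, then its three pairs could be extended by three distinct new vertices, which gives a copy of~$F$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:dense}]
Here $\beta=\alpha$. By \eqref{eq:partial} and $n^kp\ge1$, for $b=0$ the maximum in (P3) is attained at $i=0$. So whp $M_F\le n^{k-K\alpha+(K+1)\eta}$, and $\eta$ is arbitrarily small.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm:cycle} from Theorem~\ref{thm:sparse}]
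If $j\ge1$ edges of $C_{\ell,r}$ miss a vertex, then they span at least $k+(j-1)(k-\ell)$ vertices. The whole cycle has $k+(r-1)(k-\ell)-\ell$ vertices, so it is strictly balanced. For $\ell\ge k/2$ its minimum degree is at least two, and we take $a=k$. For $\ell<k/2$ it is the expansion of the $2\ell$-uniform $\ell$-cycle, so $a=2\ell$ and $\alpha=\ell(r-2)/(r-1)\ge\ell/2$. Since $K-1\ge a(k-a)$, we obtain $(K-1)\alpha\ge k-a$, with equality only if $\ell=1$ and $k=r=3$. Thus Theorem~\ref{thm:sparse} always applies, and $a-\alpha=r\ell/(r-1)$.
\end{proof}

\section{Evolution of the process}\label{sec:track}
In this section we prove Theorem~\ref{thm:track}. We define good times by an upper bound for all small configurations and a two-sided estimate for the configurations that block atoms. We then show that each condition is very unlikely to fail when the past was good. All times are at most $T$, and we set
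\[
\gamma:=e^{-\sqrt{\log n}},\qquad L:=\lceil(k+1)/\eta\rceil,\qquad v_0:=2Lv .
\]

\subsection{Configurations and good times}
A \emph{configuration} is a $k$-graph on a vertex set $V$ whose edges are each marked present or open. Its atoms are the $a$-subsets of its edges. For $B\subseteq V$, let $\pr(B)$, $\op(B)$ and $\at(B)$ count its present edges, open edges and atoms inside~$B$. Define
\[
w(B):=n^{|B|}\tau^{\pr(B)}q^{\at(B)},\qquad \bw(B):=\tau^{\op(B)}w(B).
\]
An \emph{embedding} is an injection $V\to[n]$ that maps present edges into $G_t$ and open edges into~$O_t$. Given a root set $R\subseteq V$, let $X(\phi)$ count the embeddings that extend an injection $\phi:R\to[n]$.

A \emph{frame at $x$} is obtained from a copy of $F$ by deleting an edge with core $x$, together with its $k-a$ other vertices. The $r-1$ edges of a frame have distinct atoms, and $x$ is not one of them. Let $f_0\in F$, and let $\omega$ be a nonempty set of other edges. In the frame obtained by deleting $f_0$, mark the edges of $\omega$ open and the rest present. For an injection $\phi$ of the core of $f_0$, set
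\[
Z_\omega(\phi):=\tau^{|\omega|}X(\phi),\qquad z_\omega:=t^{r-1-|\omega|}.
\]
If $\phi$ is defined on all of $f_0$, then $Z_\omega(\phi)$ refers to its restriction to the core. We call the state $(t,G_t)$, or simply the time $t$, \emph{good} if the following hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] For all configurations with at most $v_0$ vertices, all $R\subsetneq V$ and all $\phi$,
\[
X(\phi)\le(1+\gamma)\,t^{\pr(V)-\pr(R)}\frac{w(V)}{w(R)}+\gamma^{-3v_0}\max_{R\subsetneq B\subseteq V}\frac{w(V)}{w(B)} .
\]
\item[(G2)] $|Z_\omega(\phi)-z_\omega|\le\theta$ for all $f_0,\omega$ and all $\phi$ that map the core of $f_0$ to an uncovered atom.
\end{itemize}
Let $\cG_t$ be the event that the bad times in $[0,t]$ have total length less than $n^{-v-1}$, and that up to time $t$ no edge was added to a bad state. By (G1), at a good time every $b$-set lies in at most
\begin{equation}\label{eq:deg}
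n^{o(1)}\max_{b\le i\le k}n^{k-i}q^{K-\binom ia}
\end{equation}
open or present edges.

\begin{lemma}\label{lem:weight}
Consider a configuration and a set $B\subseteq V$.
\begin{itemize}
\item[(i)] If an edge $f\not\subseteq B$ has $|f\cap B|\ge a$, then $\bw(B\cup f)\le n^{-\eta}\bw(B)$.
\item[(ii)] If the configuration contains a frame $P$ at $x\subseteq B$, then $\bw(B\cup V(P))\le\bw(B)$. This improves by a factor $n^{-\eta}$ except in two cases: when $V(P)\subseteq B$, and when $V(P)\cap B=x$ and every edge inside $B\cup V(P)$ belongs to $P$ or lies inside~$B$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) follows from \eqref{eq:partial}. In (ii), new atoms outside $P$ only decrease the weight, and each new edge outside $P$ gives a factor $\tau\le n^{-\eta}$. So we may assume that the configuration is~$P$. If $B=x$, the ratio is $n^{v-k}p^{r-1}=1$. If $x\subsetneq B\subsetneq V$, apply (i) repeatedly to reach a set $B'$ such that every edge lies inside $B'$ or has fewer than $a$ vertices in it. If $B'=V$, then we have gained~$n^{-\eta}$. Otherwise $\bw(V)/\bw(B')=n^{|V\setminus B'|}p^{j}$, where $j$ edges are not inside $B'$, and \eqref{eq:bal} applies.
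\end{proof}

\begin{lemma}[Rare configurations]\label{lem:rare}
Let $t$ be good and let $x,x'$ be atoms. Count subgraphs of $G_t\cup O_t$ with a weight of $\tau$ per open edge. Then each of the following has total weight $O(\theta^5)$:
\begin{itemize}
\item[(i)] frames at $x$ that have an open edge and contain a given vertex outside $x$;
\item[(ii)] unions of a frame at $x$ that has an open edge with a further present edge containing one of its atoms;
\item[(iii)] unions of frames $P$ at $x$ and $P'$ at $x'$ that share an open edge, where $(P,x)\ne(P',x')$;
\item[(iv)] for uncovered $x$, unions of a frame $P$ at $x$ with a copy $E$ of $F$ that has exactly two open edges, both in~$P$.
\end{itemize}
Moreover, {\rm(v)} the frames at $x$ that contain a given open edge and another open edge have total weight $O(\tau\theta^5)$.
\end{lemma}
\begin{proof}
Each case involves $O(1)$ configurations, rooted at the given vertices. By (G1) each contributes at most $n^{o(1)}\max_{B\supseteq R}\tau^{\op(B)}\bw(V)/\bw(B)$. Lemma~\ref{lem:weight} shows that always $\bw(V)\le\bw(B)$, and it directly gives (i) and~(v). In the other cases suppose that $\tau^{\op(B)}\bw(V)/\bw(B)>n^{-\eta}$. Then $B$ contains no open edge, and no application of Lemma~\ref{lem:weight} gains a factor~$n^{-\eta}$. So the frame $P$ at $x$ satisfies $V(P)\cap B=x$, and every edge inside $B\cup V(P)$ belongs to $P$ or lies inside~$B$.

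In (ii) the further edge must lie inside $B\cup V(P)$, and hence inside~$B$. Then the shared atom is $x$, which is impossible.

In (iii), by symmetry $V(P')\cap B=x'$. Since $P'$ shares an edge with $P$, we must have $V(P')\subseteq B\cup V(P)$. Hence all edges of $P'$ belong to $P$, and $(P,x)=(P',x')$, a contradiction.

In (iv), deleting one open edge from $E$ gives a frame that shares the other with~$P$. As before, $V(E)\subseteq B\cup V(P)$. Some edge $f$ of $E$ is not in $P$, so it is present and lies inside~$B$. Its core differs from $x$, since $x$ is uncovered. The argument for (iii) now applies to $P$ and the frame obtained by deleting $f$ from~$E$.
\end{proof}

For an atom $x$, let $D(x)$ be the set of open $k$-sets whose addition completes a frame at~$x$. Each frame at $x$ arises from $\aut(F)/(k-a)!$ choices of $f_0$ and an embedding. At good times, Lemma~\ref{lem:rare}(iii) thus gives
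\begin{equation}\label{eq:D}
\tau|D(x)|=\frac{(k-a)!}{\aut(F)}\sum_{f_0\ne f}\sum_{\phi}Z_{\{f\}}(\phi)+O(\theta^5),\qquad \tau|D(x)\cap D(x')|=O(\theta^5)\quad(x\ne x'),
\end{equation}
where $\phi$ runs over the bijections from the core of $f_0$ to~$x$. For uncovered $x$, (G2) gives $\tau|D(x)|=\kappa/K+O(\theta)$. If $x$ lies in a present edge $f$, then every relevant frame meets $f\setminus x$, so $\tau|D(x)|=O(\theta^5)$ by Lemma~\ref{lem:rare}(i). The same lemma shows that every open $e$ satisfies
\begin{equation}\label{eq:C}
C(e)\subseteq\bigcup_{x\subseteq e}D(x),\qquad \tau|C(e)|=\sum_{x\subseteq e}\tau|D(x)|+O(\theta^5)\le\kappa+O(\theta).
\end{equation}

\subsection{Upper tails for configurations}
We first bound the probability of a fixed configuration. The delicate point is that an atom stops being at risk once it is covered. Call an atom \emph{alive} if it lies in an open or present edge.

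\begin{lemma}\label{lem:prob}
Fix a configuration on a set $V\subseteq[n]$ of size $n^{o(1)}$. The probability that $\cG_t$ holds and all its edges have the prescribed status at time $t$ is at most $2(t\tau)^{\pr(V)}q^{\at(V)}$. If we also require $j=O(1)$ further given atoms to be alive, then this bound may be multiplied by $n^{o(1)}q^j$.
\end{lemma}
\begin{proof}
For $u\le t$, let $i_u$ count the edges marked present that are not in $G_u$, and let $a_u$ count the uncovered atoms of the configuration. Set
\[
\Psi(u):=\bigl((t-u)\tau(t)\bigr)^{i_u}\bigl(q(t)/q(u)\bigr)^{a_u}
\]
if $\cG_u$ holds, all edges marked open are open, and all others are open or present. Otherwise set $\Psi(u):=0$. Our event implies $\Psi(t)=1$, so it suffices to show $\E\Psi(t)\le2\Psi(0)$. Between jumps $\Psi'/\Psi=a_u\kappa/K-i_u/(t-u)$. At a good time $u$, the jumps contribute to the relative drift as follows.
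\begin{itemize}
\item Each uncovered atom $x$ lies in an open edge of the configuration, which is blocked when a frame at $x$ avoiding $V\setminus x$ is completed. By \eqref{eq:D} and Lemma~\ref{lem:rare}(i), $\Psi$ drops to zero at rate at least $a_u\kappa/K-n^{o(1)}\theta$.
\item Adding one of the $i_u$ missing edges covers at most $K$ atoms. Each such edge therefore contributes at most $\tau(u)Q(u)/((t-u)\tau(t)Q(t))=1/(t-u)$.
\item Any other edge that increases $\Psi$ meets $V$ in $b\ge a$ vertices, and multiplies $\Psi$ by at most $(q(u)/q(t))^{\binom ba}$. By \eqref{eq:deg} and \eqref{eq:partial}, these edges together contribute at most $n^{o(1)}\max_{a\le i\le k}n^{k-i}p\,q(t)^{-\binom ia}\le\theta$.
\end{itemize}
So the relative drift is at most $n^{o(1)}\theta$ at good times. At bad times it is at most $n^{o(1)}$, since every jump sets $\Psi$ to zero. Its integral is thus at most $o(1)$, which proves the first claim.

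For the second claim, include the further atoms in $V$ and in~$a_u$. Whenever a frame at such an atom $x$ is completed that is disjoint outside $x$ from those recorded at $x$ so far, record one such frame and multiply $\Psi$ by~$\gamma$. Set $\Psi$ to zero once $k-a+1$ frames are recorded at~$x$. Then $x$ is not alive, since each $k$-set containing $x$ completes one of them to a copy of~$F$. The first item above now holds with an extra factor $1-\gamma$, which is harmless as $\gamma\log n=o(1)$. Our event implies $\Psi(t)\ge\gamma^{jk}=n^{-o(1)}$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:G1}
Uniformly in $t\le T$ we have $\Pr(\text{$\cG_t$ holds and {\rm(G1)} fails at $t$})\le n^{-\omega(1)}$.
\end{lemma}
\begin{proof}
Set $m:=\lceil\gamma^{-2}\rceil$. Expand $X(\phi)^m$ as a sum over $m$-tuples of injections, apply Lemma~\ref{lem:prob} to their union, and sum over the injections one at a time. Suppose that the next injection maps exactly the vertices in $B\supseteq R$ into $\phi(R)$ or the earlier images. There are at most $(mv_0)^{|B\setminus R|}n^{|V\setminus B|}$ choices, and all edges and atoms not inside $B$ are new. Hence $\E[X(\phi)^m\mathbf 1_{\cG_t}]\le2\nu^m$, where
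\[
\nu:=t^{\pr(V)-\pr(R)}\frac{w(V)}{w(R)}+(2mv_0)^{v_0}(1+T)^{\pr(V)}\max_{B\supsetneq R}\frac{w(V)}{w(B)} .
\]
Markov's inequality at level $(1+\gamma)\nu$ and a union bound complete the proof.
\end{proof}

\subsection{A mixing estimate}
We call an open edge \emph{clean} if none of its atoms is covered. A \emph{link} is a configuration with two distinguished vertex sets $I,I'$, of one of the following types.
\begin{itemize}
\item[(L1)] The $k$-graph $F$, with $f_0$ and the edges of $\omega$ open and the rest present. Here $I=f_0$ and $I'\in\omega$.
\item[(L2)] A single open edge, with subsets $I,I'$ of size at most~$j_0$.
\end{itemize}
For (L1), let $\Omega$ and $\Omega'$ be the sets of injections of $I$ and $I'$ onto clean edges, and consider only embeddings whose restrictions lie in these sets. For (L2), let $\Omega$ and $\Omega'$ be the sets of all injections of $I$ and $I'$ into $[n]$, and consider only embeddings onto clean edges. Given $g:\Omega'\to\mathbb R$ and $\phi\in\Omega$, let $Pg(\phi)$ be the mean of $g$ over the restrictions to $I'$ of the embeddings that extend~$\phi$. Let $\overline g(\phi)$ be the mean of $g$ over all members of $\Omega'$ that agree with $\phi$ on $A:=I\cap I'$.

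\begin{lemma}\label{lem:mix}
Let $t$ be good.
\begin{itemize}
\item[(i)] For $j\le j_0$, every $j$-set lies in $(1+O(\gamma))n^{k-j}Q/(k-j)!$ clean edges.
\item[(ii)] Fix $m\ge2$ and a link. If the link has present edges, assume $t\ge\gamma$. Then $\|Pg-\overline g\|_m=O(\gamma^{1/(Lm)})\|g\|_m$ for all $g$, with respect to the uniform probability measures.
\end{itemize}
\end{lemma}
\begin{proof}
Every link satisfies
\begin{equation}\label{eq:dense}
w(B)\ge n^\eta w(I)\qquad\text{for all $B\supsetneq I$},
\end{equation}
and the same holds for~$I'$. For (L1) this follows from Lemma~\ref{lem:weight}(ii) and $\tau\le n^{-\eta}$. For (L2) it follows from \eqref{eq:partial} and $n^{k-j_0}p\ge1$. Set $\mu_I:=t^{\pr(V)}w(V)/w(I)$. Call the link \emph{regular} if each member of $\Omega$ has $(1+O(\gamma))\mu_I$ extensions, and likewise for~$I'$. Under the assumption of (ii), links of type (L1) are regular by (G2) and Lemma~\ref{lem:rare}(i)--(ii).

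Consider a regular link. Starting from $\phi'\in\Omega'$, choose a uniformly random extension and restrict it to $I$, then choose a random extension of this and restrict it to $I'$, and so on for $2L$ steps. By (G1) and \eqref{eq:dense}, with probability $1-O(\gamma)$ no step reuses a vertex outside the injection that it extends. In that case the walk is an embedding of the \emph{chain} of $2L$ copies $V_1,\dots,V_{2L}$ of the link, glued alternately along $I$ and~$I'$. Write $I_0,\dots,I_{2L}$ for the successive copies of $I'$ and $I$, and root the chain at $R:=I_0\cup I_{2L}$. Then $w(R)=w(I')^2/w(A)$.

We claim that $w(B)\ge n^\eta w(R)$ for all $B\supsetneq R$. Add the vertices of $B$ link by link, starting from either end. By \eqref{eq:dense}, each link with a new vertex of $B$ multiplies the weight by at least $n^\eta$ (if $B$ contains only part of the preceding $I_i$, this factor can only be larger). If $B\cap V_i=A$ for some $i$, then the claim follows by working from both ends towards~$V_i$. Otherwise one of any two consecutive links has a new vertex, so $w(B)\ge n^{\eta L}w(I')\ge n\,w(R)$.

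Thus (G1) shows that at most $(1+O(\gamma))(\mu_I\mu_{I'})^Lw(A)/w(I')$ embeddings of the chain have two given ends. Apart from a mass of $O(\gamma)$, the walk therefore ends at any given point with probability at most $(1+O(\gamma))w(A)/w(I')$. It stays in the \emph{block} of members of $\Omega'$ that agree with $\phi'$ on~$A$. This block has size at most $(1+O(\gamma))w(I')/w(A)$: this is trivial for (L2), and for (L1) it follows from (G1) and the case (L2) of~\eqref{eq:dense}. Hence the block has size $(1+O(\gamma))w(I')/w(A)$, and the end of the walk is within $O(\gamma)$ of uniform on it in total variation.

Give $\Omega$ and $\Omega'$ the laws of the restrictions of a uniformly random embedding. These are uniform up to factors $1+O(\gamma)$. Let $\Pi$ be the conditional expectation given the block. We have shown that the self-adjoint operator $(P^*P)^L-\Pi$ has norm $O(\gamma)$ on $L^\infty$, and hence on~$L^2$. So $P(1-\Pi)$ has norm $O(\gamma^{1/(2L)})$ on $L^2$, and norm at most $2$ on~$L^\infty$. The Riesz--Thorin theorem now gives (ii) for regular links.

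It remains to prove (i), which also shows that links of type (L2) are regular. By summing over supersets we may assume $j=j_0$. Take a link of type (L1) with $|A|=j_0$ and no present edges. The above estimate for the block size proves (i) for each $j_0$-set that lies in at least one clean edge. By (G1) a given $j_0$-set lies in at most $n^{k-j_0+o(1)}p=o(n^{a-j_0})$ present edges, so it lies in an uncovered atom. Applying (G2) and Lemma~\ref{lem:rare}(ii) at this atom, we find a clean edge containing it.
\end{proof}

\subsection{Self-correction}
Set $y(e):=\tau|C(e)|-\kappa$ if $t$ is good and $e$ is clean, and $y(e):=0$ otherwise. By \eqref{eq:D} and \eqref{eq:C} we have $y=O(\theta)$. For $f\in\omega$, let $S_{\omega,f}(\phi)$ be $\tau^{|\omega|}$ times the sum of $y(\phi^+(f))$ over the embeddings $\phi^+$ counted by~$Z_\omega(\phi)$. Write $E_\omega:=Z_\omega-z_\omega$. Below, $f\notin\omega$ ranges over the edges of $F$ outside $\omega+f_0$.

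\begin{lemma}\label{lem:drift}
With probability $1-n^{-\omega(1)}$ the following is true for all $t\le T$ and all $f_0,\omega,\phi$. If $\cG_t$ holds and $\phi$ maps the core of $f_0$ to an atom that is uncovered at time $t$, then
\begin{equation}\label{eq:drift}
E_\omega(t)=\int_0^t\Bigl(\sum_{f\notin\omega}E_{\omega+f}-\sum_{f\in\omega}S_{\omega,f}\Bigr)du+O(n^{-\eta/7}).
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ be this atom. If the state is good, $x$ is uncovered and $g\not\supseteq x$, let $\psi$ be the change in $Z_\omega$ caused by adding~$g$. Otherwise let $\psi:=0$. An embedding is gained or lost only if it uses $g$, or has an open edge in $D(x')$ for some $x'\subseteq g$. So $\psi=O(\theta^5)$ by Lemma~\ref{lem:rare}(i), (iii) and~(v).

Consider a good state with $x$ uncovered. By Lemma~\ref{lem:rare}(iv), the gains contribute $\sum_{f\notin\omega}Z_{\omega+f}+O(\theta^5)$ to $\tau\sum_g\psi$. By \eqref{eq:D} and \eqref{eq:C}, an embedding $\phi^+$ is lost at rate $\sum_{f\in\omega}\tau|C(\phi^+(f))|+O(\theta^5)$; the excluded $g\supseteq x$ have total rate $O(\theta^5)$ by \eqref{eq:deg} and~\eqref{eq:partial}. Lemma~\ref{lem:rare}(ii) bounds the embeddings with an open edge that is not clean. Hence
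\[
\tau\sum_g\psi=\sum_{f\notin\omega}Z_{\omega+f}-|\omega|\kappa Z_\omega-\sum_{f\in\omega}S_{\omega,f}+O(\theta^5n^{o(1)}),\qquad \tau\sum_g|\psi|\le n^{o(1)}.
\]
Between jumps $Z_\omega'=|\omega|\kappa Z_\omega$. Moreover $z_\omega'=\sum_{f\notin\omega}z_{\omega+f}$ and $E_\omega(0)=O(1/n)$. On $\cG_t$ the bad times contribute $O(1/n)$ to all integrals. Now apply Lemma~\ref{lem:chernoff} with $\zeta=z=n^{-\eta/6}$.
\end{proof}

A direct application of Gronwall's inequality to \eqref{eq:drift} would lose a large power of~$n$. Instead we use that, up to the error in Lemma~\ref{lem:mix}, the feedback is governed by a positive semidefinite operator. Fix a large constant~$m$. For a random function $g$ on the clean edges at time $t$, and for a random function $g$ on all $j$-sets, respectively, define
\[
\|g\|_{(t)}^m:=\E\Bigl[\frac{\mathbf 1_{\cG_t}}{n^kQ(t)}\sum_{e\text{ clean}}|g(e)|^m\Bigr],\qquad
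\|g\|_{(t)}^m:=\E\Bigl[\frac{\mathbf 1_{\cG_t}}{n^j}\sum_{|A|=j}|g(A)|^m\Bigr].
\]
We use the same notation for functions of injections onto these sets. If $g$ is determined at time $u\le t$, then
\begin{equation}\label{eq:mono}
\|g\|_{(t)}\le2\|g\|_{(u)}.
\end{equation}
This is trivial for the second norm. For the first, note that at good times a clean edge is blocked at rate $\kappa+O(\theta)$, while $Q'/Q=-\kappa$.

\begin{lemma}\label{lem:stable}
We have $\cN:=\sup_{t\le T}\|y\|_{(t)}\le n^{-\eta/8}$.
\end{lemma}
\begin{proof}
Call a time-dependent random function \emph{negligible} if its norm is at most
\[
(\log n)^{O(1)}\bigl(\gamma^{1/(Lm)}\cN+n^{-\eta/7}\bigr)
\]
for all $t\le T$, and write $g\approx g'$ if $g-g'$ is negligible. The words `at good times' mean that we first multiply by the corresponding indicator. By \eqref{eq:mono} and Minkowski's inequality, time integrals of negligible functions are negligible. Since $\cN<\infty$, it suffices to show that $y\approx0$.

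For $|A|\le j_0$, let $\by(A)$ be the mean of $y$ over the clean edges containing $A$ (and zero at bad times). Define $\Xi(A)$ by $\Xi''=\by$, with $\Xi=\Xi'=0$ at time zero. By Lemma~\ref{lem:mix}(i), the functions $\by,\Xi',\Xi$ have norm at most $(\log n)^{O(1)}\cN$. They are also pointwise at most $n^{o(1)}\theta$.

Let $\phi$ range over the injections of $f_0$ onto clean edges, and write $A_f:=\phi(f_0\cap f)$. By (G2) and Lemmas~\ref{lem:rare}(i)--(ii) and~\ref{lem:mix}(ii), we have $S_{\omega,f}(\phi)\approx z_\omega\by(A_f)$. In the case excluded in Lemma~\ref{lem:mix}(ii) both sides are negligible: there $z_\omega\le\gamma$, so every member of $\Omega$ or $\Omega'$ has at most $2\gamma\tau^{-|\omega|}$ extensions. Using \eqref{eq:drift}, induction on $j:=r-1-|\omega|$ gives
\[
E_\omega(\phi)\approx-t^j\sum_{f\in\omega}\Xi'(A_f)-t^{j-1}\sum_{f\notin\omega}\Xi(A_f),
\]
where the last term is absent for $j=0$. The sum of the right-hand sides over all $\omega$ with $|\omega|=1$ equals $-\sum_f(t^{r-2}\Xi(A_f))'$. So by \eqref{eq:D} and \eqref{eq:C} there are constants $c_0,\dots,c_{j_0}\ge0$ such that, at good times and on clean edges,
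\begin{equation}\label{eq:yW}
y\approx-W,\qquad\text{where}\quad W:=(t^{r-2}Y)'\quad\text{and}\quad Y(e):=\sum_{A\subseteq e,\ |A|\le j_0}c_{|A|}\Xi(A).
\end{equation}

The functions $Y$ and $W$ are defined on all $k$-sets. Let $U_AW$ be the mean of $W$ over all $k$-sets containing~$A$. Average \eqref{eq:yW} over the clean edges containing $A$, and apply Lemma~\ref{lem:mix}(ii) for links of type (L2) to each summand of~$W$. The resulting means add up to $U_AW+O(1/n)$. Hence, at good times,
\begin{equation}\label{eq:ybar}
\by(A)\approx-U_AW .
\end{equation}
Define $\cP g(e):=\sum_{A\subseteq e,\,|A|\le j_0}c_{|A|}U_Ag$. Then $Y''\approx-\cP W$ at good times, as functions on all $k$-sets. At bad times both sides are $O(1)$. Integrating, we obtain
\begin{equation}\label{eq:ode}
Y'\approx-t^{r-2}\cP Y .
\end{equation}

The symmetric matrix $\cP$ is positive semidefinite, since $\langle g,\cP g\rangle$ is a nonnegative combination of the squares $(U_Ag)^2$. The entries of its powers depend only on the size of the intersection of the two $k$-sets. So it has at most $k+1$ distinct eigenvalues $\lambda_0,\lambda_1,\ldots\ge0$. For $s\ge0$, Newton's interpolation formula gives $e^{-s\cP}=\sum_{i\le k}b_i\prod_{l<i}(\cP-\lambda_l)$ with $|b_i|\le s^i/i!$. As $\cP$ has nonnegative entries and bounded row sums, $e^{-s\cP}$ has norm $O((1+s)^k)$ on~$L^m$.

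Solving \eqref{eq:ode} by variation of constants only involves $s=O(\log n)$. Hence $Y$, and then $Y'$ and $W$, are negligible as functions on all $k$-sets. By \eqref{eq:ybar}, so are $\by$, $\Xi'$ and~$\Xi$. By Lemma~\ref{lem:mix}(i), at good times $W$ is then also negligible as a function on the clean edges. So \eqref{eq:yW} gives $y\approx0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Fix $t\le T$ and set $\Lambda:=\int_0^t\max_e|y(e)|\,du$. Lemma~\ref{lem:stable} gives $\E[\mathbf 1_{\cG_t}\Lambda^m]\le T^mn^{k-m\eta/8}$. For large $m$, the probability that $\cG_t$ holds and $\Lambda>n^{-\eta/9}$ is therefore at most~$n^{-v-3}$. If $\cG_t$ holds and $\Lambda\le n^{-\eta/9}$, then \eqref{eq:drift} and induction give $|E_\omega(t)|\le n^{o(1)-\eta/9}$ for all uncovered roots, so (G2) holds at~$t$. Together with Lemma~\ref{lem:G1} this yields
\[
\Pr(\text{$\cG_t$ holds and $t$ is bad})\le n^{-v-2}.
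\]
So the bad times $t$ at which $\cG_t$ holds have expected total length at most $Tn^{-v-2}$. Edges are added at total rate at most $n^k$. By Markov's inequality, whp $\cG_T$ holds and $T$ is good.

Now (P1) follows from \eqref{eq:C}, and (P3) from~\eqref{eq:deg}. At good times $\psi_f=O(\theta^5)$ by Lemma~\ref{lem:rare}(v), and $\tau\sum_g\psi_f=O(T^{r-3})$ by (G1) and Lemma~\ref{lem:weight}(ii). So (P2) follows from Lemma~\ref{lem:chernoff} with $\zeta=z=1$ and a union bound.

Under the assumption of (P4) we have $\Delta(a)<0=\Delta(k)$, so $\Delta(b)<0$ for $a\le b<k$. For small $\eta$ these $b$ satisfy $n^{k-b}q(T)^{K-\binom ba}\le n^{\Delta(b)+K\eta}\le n^{-\eta}$. If an atom lies in more than $2^{kL}$ members of $G_T\cup O_T$, then it lies in $L$ of them that each contain a vertex outside the earlier ones. By Lemma~\ref{lem:prob}, the expected number of such sequences on $\cG_T$ is $O(n^{a-\eta L})=o(1)$.
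\end{proof}

\appendix
\section{Appendix: Lower bounds on the final size}\label{sec:lower}
Here we turn the two mechanisms from the introduction into lower bounds.

\subsection{Basic argument for Theorem~\ref{thm:sparse}}
By Lemma~\ref{lem:mix}(i) with $j=0$, at good times edges are added at rate at least $(1-o(1))p\binom nk$. Since $\cG_T$ holds whp, Lemma~\ref{lem:chernoff} with $\psi=1$ shows that whp
\[
M_F\ge(1-o(1))\,Tp\binom nk=\Omega\bigl(n^{a-\alpha}(\log n)^{1/(r-1)}\bigr).
\]
This proves the lower bound in Theorem~\ref{thm:sparse}. It uses no assumption on $k-a$, so it also covers the case $k-a=(K-1)\alpha$ of Theorem~\ref{thm:dense}.

\subsection{Refined argument for Theorem~\ref{thm:dense}}
Now assume $k-a>(K-1)\alpha$. By concavity there is $\xi=\xi(F)\in(0,\alpha]$ such that
\begin{equation}\label{eq:xi}
b-a-\alpha\Bigl(\binom ba-1\Bigr)\ge\xi\qquad\text{for all $a<b\le k$.}
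\end{equation}
Given an atom $x$ and an edge $f\in G_T$ containing it, call $(x,f)$ \emph{spoiled} if some frame at $x$ in $G_T\cup O_T$ meets $f\setminus x$.

\begin{lemma}\label{lem:spoil}
Whp there are at most $n^{a-\alpha-\xi/2}$ spoiled pairs.
\end{lemma}
\begin{proof}
Fix $x\subseteq f$. The cores of the edges of a frame at $x$ form a copy $H^-$ of $H$ with the edge $x$ removed. If the frame lies in $G_T\cup O_T$, then all its atoms are alive. By Lemma~\ref{lem:prob}, the probability that $\cG_T$ holds, $f\in G_T$, and $j\le r$ given atoms not inside $f$ are alive is at most $p\,n^{r\eta-j\alpha+o(1)}$.

If $H^-$ has $b>a$ vertices in $f$, then there are $O(n^{v_H-b})$ choices for it, and at least $r-\binom ba$ of its edges are not inside~$f$. By \eqref{eq:xi} this case has probability at most $p\,n^{r\eta-\xi+o(1)}$. Otherwise some edge of the frame contains a vertex of $f$ outside $H^-$, as well as a vertex of $H^-$ outside~$f$. An atom of that edge containing both vertices is alive, is not an edge of $H^-$, and is not inside~$f$. So this case has probability at most $n^{v_H-a}p\,n^{r\eta-r\alpha+o(1)}=p\,n^{r\eta-\alpha+o(1)}$. Sum over all $(x,f)$ and use Markov's inequality.
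\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:dense}]
Let $\Gamma_1$ consist of the $k$-sets whose clock rings by time~$n^{-\eta}$. Its edge probability is $(1+o(1))pn^{-\eta}$. Let $V_1:=[\lfloor n/2\rfloor]$, and let $B$ be the $a$-graph of all atoms of the form $f\cap V_1$ with $f\in\Gamma_1$. For each $x\in B$ choose one such edge~$f_x$. Then $B$ is a binomial random $a$-graph on $V_1$ with edge probability $\Theta(n^{-\alpha-\eta})$.

By \eqref{eq:xi} and $a>\alpha$, the expected number of cliques on $b$ vertices in $B$ tends to infinity for all $a\le b\le k$. So by Chebyshev's inequality $B$ whp has $\Theta(n^{k-K(\alpha+\eta)})$ cliques on $k$ vertices. By \eqref{eq:xi} and the moment argument of Lemma~\ref{lem:G1}, whp every atom lies in $O(n^{k-a-(K-1)(\alpha+\eta)})$ of them.

An edge of $\Gamma_1\setminus G_T$ lies in a copy of $F$ in $\Gamma_1$, and the expected number of these copies is $O(n^{a-\alpha-r\eta})$. Delete from $B$ every $x$ for which $f_x\notin G_T$ or $(x,f_x)$ is spoiled. By Lemma~\ref{lem:spoil}, whp this deletes $o(n^{a-\alpha-\eta})$ atoms. So $\Omega(n^{k-K(\alpha+\eta)})$ cliques remain.

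The vertex set $e$ of each remaining clique lies in~$G_\infty$. Otherwise, by maximality, $G_\infty$ would contain a frame at some atom $x\subseteq e$. Since $G_\infty$ is $F$-free and contains $f_x$, this frame would meet $f_x\setminus x$, and $(x,f_x)$ would be spoiled. Hence whp $M_F=\Omega(n^{k-K\alpha-K\eta})$, and $\eta$ is arbitrarily small.
\end{proof}

\end{document}
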